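\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ham}{\mathrm{Ham}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Hamiltonian fibrations over uniruled bases]{A short proof of uniruledness for Hamiltonian fibrations over uniruled bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyvrier proved, under two technical conditions, that a $c$-splitting Hamiltonian fibration over a symplectically uniruled base is symplectically uniruled. We deduce this from the invertibility of Seidel's map by comparing the dimensions of two subspaces of the homology of the fiber. The proof treats all fibers at once and does not use $c$-splitting. That hypothesis can therefore also be dropped from the application to the Weinstein Conjecture.
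\end{abstract}

\maketitle

\section{Introduction}

Consider a Hamiltonian fibration of closed connected manifolds with symplectic base,
$$(F^{2n},\om)\stackrel{\iota}{\hookrightarrow}P\stackrel{\pi}{\longrightarrow}(B,\om_B).$$
It singles out two subspaces of $H_*(F;\Q)$, of complementary dimensions: the kernel $K$ of $\iota$, and the space $R$ of classes cut out on a fiber by cycles of $P$. The fibration is called \emph{$c$-splitting} when $K=0$. A sphere in $B$ determines a nondegenerate pairing on $H_*(F;\Q)$, Seidel's pairing, which counts holomorphic sections over that sphere. This note rests on the following observation.

\medskip
\begin{itemize}
\item[\textbf{(O)}] \emph{For the spheres that unirule $B$, the space $R$ is orthogonal to $K$. It therefore cannot be orthogonal to the point class as well, and this makes $P$ uniruled.}
\end{itemize}
\medskip

We establish \textbf{(O)} under two technical conditions. The class that unirules $B$ should admit only simple decompositions (Definition \ref{simple}), and every spherical class $A\in H_2(F;\Z)$ should satisfy
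\begin{equation}\tag{$\star$}\label{sp}
\om(A)>0,\quad c_1(A)\geq 2-n\quad\Longrightarrow\quad c_1(A)\geq0 .
\end{equation}

\begin{theorem}\label{main}
Let $(F,\om)\hookrightarrow P\to(B,\om_B)$ be a Hamiltonian fibration whose fiber satisfies \eqref{sp}. If $B$ is symplectically uniruled for a class $\sigma_B$ admitting only simple decompositions, then $P$ is symplectically uniruled for a class projecting to $\sigma_B$.
\end{theorem}

This contains the main result of Hyvrier \cite[Theorem 1.1]{Hy}. There $P$ is assumed $c$-splitting and $F$ is assumed \emph{semi-positive relative to $P$}. The latter is \eqref{sp} with $2-n$ replaced by $3-\frac12\dim P\leq 2-n$, so it implies \eqref{sp}.

The proof in \cite{Hy} has two cases. When $F$ is strongly uniruled, it invokes a theorem of Li and Ruan \cite{LR} on curves lying in the fibers, and this is where $c$-splitting is needed. Otherwise it combines the invertibility of the Seidel element, McDuff's description of the units of quantum homology \cite{M2}, and the product formula for Gromov--Witten invariants, which is the subject of the separate paper \cite{H}. Of these four results we keep only Seidel's. The quantum product is not used. In place of the product formula we prove one identity, Proposition \ref{count}, from the transversality and compactness theory of \cite{MS}. Its proof takes place over finitely many fixed spheres of $B$, so the moduli spaces of $P$ need not be regularized stratum by stratum as they are in \cite{H}.

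Counting curves in $P$ as sections over curves in $B$ is an idea of Lalonde and McDuff \cite[\S4.2]{LM}. It was carried out in \cite{H}, and again by Bai, Pomerleano and Xu \cite{BPX}, who also start from a finite transverse count in the base. These works obtain $c$-splitting from an invariant of $B$ with \emph{two} point constraints. Playing $\ker\iota$ against Seidel's map goes back to Lalonde, McDuff and Polterovich \cite{LMP}, and trading a cycle of $P$ for its trace on a fiber appears, for the base $S^2$, in \cite[\S1.3]{M1}. What seems to be new is the use of such a cycle as a substitute for the second point constraint, together with the dimension count in \textbf{(O)}.

As in \cite{Hy}, a theorem of Lu \cite{Lu} turns uniruledness into a case of the Weinstein Conjecture.

\begin{cor}\label{wein}
Under the hypotheses of Theorem \ref{main}, every closed separating hypersurface of contact type in $P$ carries a closed characteristic.
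\end{cor}

Section 2 fixes notation and states the background results. Section 3 contains the proofs.

\section{Framework and tools}

Homology is rational, except for the classes of curves, which are integral. By Thom's theorem, every homogeneous class has a nonzero multiple represented by a closed oriented submanifold. All our formulas are multilinear, so we rescale classes accordingly without comment.

\subsection{Gromov--Witten invariants}

Let $X$ be a closed symplectic manifold with a tame almost complex structure $J$. The space of genus zero stable maps in a class $A$ with $l$ marked points has forgetful and evaluation maps
$$\mathfrak f\times ev:\Mbar_{0,l}(X,A,J)\to\Mbar_{0,l}\times X^l,$$
where $\Mbar_{0,l}$ is a point if $l<3$. Represent $D\in H_*(\Mbar_{0,l})$ and $\beta_1,\dots,\beta_l\in H_*(X)$ by submanifolds, called the \emph{constraints}. A \emph{solution} is a stable map sent by $\mathfrak f\times ev$ into their product. It is \emph{nondegenerate} if it is a simple sphere with smooth domain, its linearized Cauchy--Riemann operator is onto, and $d(\mathfrak f\times ev)$ induces an isomorphism from the tangent space of the moduli space to the normal space of the constraints. Its sign is the sign of that isomorphism.

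The invariant $\la D;\beta_1,\dots,\beta_l\ra^X_A$ is multilinear, is unchanged by symplectic deformation, satisfies the divisor axiom, and vanishes unless the solutions have expected dimension zero. Beyond this we use only its enumerative meaning:

\medskip
\begin{itemize}
\item[\textbf{(E)}] \emph{If all solutions are nondegenerate, the invariant is their number, counted with signs.}
\end{itemize}
\medskip

Thus the choice of definition is immaterial. For the virtual invariants (see for instance \cite{LT,Hi}), \textbf{(E)} holds because the virtual class is the fundamental class on the locus of regular maps without automorphisms. For the counts with generic, or generic fibered, structures used in \cite{MS,H,Hy}, it holds whenever they are defined. Indeed, by Gromov compactness and the implicit function theorem, the hypothesis of \textbf{(E)} and the signed count survive small perturbations.

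\subsection{Symplectic uniruledness}

We use the definitions of \cite{Hy}.

\begin{defn}
$X$ is \emph{symplectically uniruled} for a class $A\neq0$ if some invariant $\la D;[pt],\beta_2,\dots,\beta_l\ra^X_A$ is nonzero.
\end{defn}

By the divisor axiom we may always take $l\geq3$.

\begin{defn}\label{simple}
A stable map is \emph{simple} if its nonconstant components are somewhere injective and have distinct images. A class \emph{admits only simple decompositions} if, for some tame $J$, all $J$-holomorphic genus zero stable maps in that class are simple.
\end{defn}

For generic $J$, the simple stable maps in class $A$ with $l$ marked points and $e$ nodes form a manifold of dimension
\begin{equation}\label{dim}
\dim X+2c_1(A)+2l-6-2e,
\end{equation}
and their components have surjective linearized operators \cite[Theorem 6.2.6]{MS}.

\subsection{Hamiltonian fibrations}

The structure group $\Ham(F,\om)$ is connected, so the homology of each fiber $F_b$ is canonically that of $F$. For $\alpha\in H_*(P)$ we write $\alpha|_F\in H_*(F)$ for its intersection with a fiber. For $\beta\in H_*(B)$ we write $\pi^!\beta\in H_*(P)$ for the class of its preimage. Let $c_v$ be the first Chern class of $\ker d\pi$ and let $\tau$ be a coupling form. The invariants of $P$ are those of $\tau+\kappa\pi^*\om_B$ for large $\kappa$.

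Choose a tame $J_B$ on $B$, a family $J=\{J_b\}$ of compatible structures on the fibers, and a $1$-form $H$ on $B$ with values in the functions of mean zero on the fibers. The associated \emph{fibered} almost complex structure on $P$ equals $J$ on $\ker d\pi$ and lifts $J_B$ to the horizontal distribution of $\tau-dH$. It makes $\pi$ holomorphic, and it is tamed by $\tau-dH+\kappa\pi^*\om_B$ for large $\kappa$. If $u:S^2\to B$ is holomorphic, $(J,H)$ pulls back to a fibered structure on $u^*P\to S^2$, whose holomorphic sections are the holomorphic lifts of $u$.

\subsection{Seidel's pairing}

Let $Q\to S^2$ be a Hamiltonian fibration with fiber $F$ and coupling class $\tau$. For $a,a'\in H_*(F)$ and $E\in\R$, put
$$\Phi_E(a,a')=\sum_{\tau(\sigma)=E}\la\iota(a),\iota(a')\ra^Q_\sigma,
\qquad \Phi(a,a')=\sum_E\Phi_E(a,a')\,t^E,$$
where $\sigma$ runs over the section classes of $Q$. By Gromov compactness, $\Phi$ takes values in the Novikov field $\Lambda$ of series with rational coefficients and real exponents tending to $+\infty$.

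\begin{theorem}[{\cite{Se}, \cite[Corollary 4.C]{LMP}, \cite[\S2.1]{M1}}]\label{seidel}
The bilinear form $\Phi$ on $H_*(F)\otimes\Lambda$ is nondegenerate.
\end{theorem}

This is the invertibility of Seidel's map $\Psi$, which is defined, up to a power of $t$, by $\Psi(a)\cdot a'=\Phi(a,a')$.

All spheres $u:S^2\to B$ in a given class $\sigma_B$ yield isomorphic fibrations $u^*P$, hence the same $\Phi$. Indeed the classifying space $B\Ham(F,\om)$ is simply connected, so homologous spheres in it are homotopic by the Hurewicz theorem.

\section{Proofs of the results}

Assume the hypotheses of Theorem \ref{main}. Fix homogeneous classes with
$$N:=\la D;[pt],\beta_2,\dots,\beta_l\ra^B_{\sigma_B}\neq0,\qquad l\geq3,$$
and let $\Phi$ be the pairing attached to $\sigma_B$. We shall prove the following identity.

\begin{prop}\label{count}
For homogeneous $a\in H_*(F)$ and $\alpha\in H_*(P)$, and for $E\in\R$,
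\begin{equation}\label{key}
\sum_{\substack{\pi_*A=\sigma_B\\ \tau(A)=E}}
\la D;\iota(a),\alpha\cap\pi^!\beta_2,\pi^!\beta_3,\dots,\pi^!\beta_l\ra^P_A
=\pm N\,\Phi_E(a,\alpha|_F).
\end{equation}
\end{prop}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\ker\iota$ and $R=\{\alpha|_F:\alpha\in H_*(P)\}$. Both are graded subspaces of $H_*(F)$. The maps $\iota$ and $\alpha\mapsto\alpha|_F$ are transposes of each other for the intersection pairings, so
$$\dim K+\dim R=\dim H_*(F).$$
The left side of \eqref{key} vanishes for $a\in K$. If the theorem failed, it would also vanish for $a=[pt]$, which is not in $K$. Since $N\neq0$, the subspaces $K\oplus\Q[pt]$ and $R$ would be $\Phi$-orthogonal. Their dimensions add up to $\dim H_*(F)+1$, which contradicts Theorem \ref{seidel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wein}]
By \cite[Corollary 3]{Lu}, the conclusion holds in every closed symplectically uniruled manifold.
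\end{proof}

It remains to prove \eqref{key}. We shall see that both sides count pairs made of a curve contributing to $N$ and a section over it.

\subsection{Curves in the base}

\begin{lem}\label{base}
There are a tame $J_B$ and constraints $\Delta,\{b\},Z_2,\dots,Z_l$ representing $D,[pt],\beta_2,\dots,\beta_l$ for which all solutions in class $\sigma_B$ are nondegenerate.
\end{lem}

\begin{proof}
The class $\sigma_B$ contains a non-simple stable map exactly when it is the total class of a list of nonconstant holomorphic spheres that has connected union and a repeated entry. Gromov compactness, applied to each entry, shows that this is a closed condition on $J_B$. Hence we may take the structure in Definition \ref{simple} to be generic. Put the constraints in general position with respect to all strata. By \eqref{dim} they miss the strata with nodes, and they meet the top stratum transversally in isolated points.
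\end{proof}

Fix these data. By compactness there are finitely many solutions $u_1,\dots,u_r$, and by \textbf{(E)} their signs satisfy $\sum_i\epsilon(u_i)=N$. Parametrize each $u_i$ so that its first two marked points are $0$ and $\infty$, and put $Q_i=u_i^*P$.

\subsection{Sections over these curves}

Represent $a$ by $V_0\subset F_b$, of codimension $k_0$. Represent $\alpha$ by $W\subset P$, of codimension $k_\infty$, transverse to $\pi^{-1}(Z_2)$ and to the fibers $F_{u_i(\infty)}$. In each $Q_i$ we then have $V_0$ in the fiber over $0$, and $V_\infty:=W\cap F_{u_i(\infty)}$, which represents $\alpha|_F$, in the fiber over $\infty$. Put $k=k_0+k_\infty$. For dimension reasons, the only classes that contribute to either side of \eqref{key} are those with
\begin{equation}\label{deg}
2n+2c_v=k.
\end{equation}

The next lemma is the usual exclusion of bubbling for sections \cite[Chapter 8]{MS}. We include the proof because the data on all the $Q_i$ must come from one pair $(J,H)$ on $P$. We write $D_s$ for the vertical linearized operator at a section $s$, and $\nu_x$ for the normal space to $V_x$ in its fiber at $s(x)$.

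\begin{lem}\label{sections}
One can choose $J,V_0,W,H$ so that the following holds in every $Q_i$. Suppose that a holomorphic section $s$, together with attached trees of holomorphic spheres in fibers, has total class satisfying \eqref{deg} and meets $V_0$ and $V_\infty$. Then the trees are constant, $D_s$ is onto, and evaluation $\ker D_s\to\nu_0\oplus\nu_\infty$ is an isomorphism.
\end{lem}

\begin{proof}
Each choice below is generic, so it is enough to treat one $u=u_i$ and $Q=Q_i$. Dimensions of subsets are measured by countable covers by smooth images of manifolds.

\emph{Choice of $J$, $V_0$ and $W$.} Any variation of one $J_b$ extends to a variation of $J$. So for generic $J$, the pairs consisting of $z\in S^2$ and an unparametrized simple sphere of Chern number $c$ in $F_{u(z)}$ form a manifold of dimension $2n+2c-4$. If it is nonempty then $c\geq2-n$, and so $c\geq0$ by \eqref{sp}. Thus all spheres in the fibers of $Q$ have nonnegative Chern number, and the nonconstant ones of Chern number zero sweep out a set $Y\subset Q$ of codimension at least $4$.

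We also take $J$ generic in the sense of \eqref{dim} on the fibers over $x=0,\infty$, and move $V_0$ and $W$ so that $V_x$ is transverse to the evaluation maps of one-pointed simple stable maps there. A nonconstant tree of Chern number $c_x$ in such a fiber has the same image as a simple one of Chern number at most $c_x$. By \eqref{dim}, the trees of this kind that meet $V_x$ sweep out a set of codimension at least $k_x-2c_x+2$ in the fiber.

\emph{Choice of $H$.} A variation $h$ of $H$ changes the equation of a section $s$ by $\pm X_{u^*h}(s)^{0,1}$, where $X$ denotes the Hamiltonian vector field. At an injective point of $u$, this term can be given any value, with support arbitrarily close to that point. Such points are dense because $u$ is simple. Now restrict $D_s$ to the fields vanishing on a given finite subset of $S^2$. It remains Fredholm, and a form annihilating its image is smooth off that subset. If the form also annihilates all the terms $X_{u^*h}(s)^{0,1}$, it vanishes on a dense set, so it is zero. Hence the universal space of pairs $(H,s)$ is a manifold, on which evaluation at distinct points is a submersion onto the product of the fibers. By the Sard--Smale theorem, for generic $H$ every $D_s$ is onto, and the maps
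$$s\mapsto(s(0),s(\infty)),\qquad (s,z)\mapsto(s(0),s(\infty),s(z))\quad(z\neq0,\infty)$$
are transverse to the products formed from $V_0$, $V_\infty$ and the sets above.

\emph{Dimension count.} Let $c\geq0$ be the total Chern number of the trees. Then $s$ moves in a manifold of dimension $k-2c$. For $x=0,\infty$, either $s(x)\in V_x$ or $s(x)$ lies on a nonconstant tree meeting $V_x$. A nonconstant tree over $0$ or $\infty$ would therefore confine $(s(0),s(\infty))$ to codimension at least $k-2c+2$, which is impossible. So $(s(0),s(\infty))\in V_0\times V_\infty$, and this forces $c=0$. A nonconstant tree over another point $z$ would now give $s(z)\in Y$. That puts at least $k+4$ conditions on the $k+2$ parameters $(s,z)$, which is again impossible. The last assertion is transversality to $V_0\times V_\infty$.
\end{proof}

Let $S_i$ be the finite set of holomorphic sections $s$ of $Q_i$ that satisfy \eqref{deg} and $\tau(s)=E$ and pass through $V_0$ and $V_\infty$. Let $\epsilon(s)$ be the sign of $\ker D_s\to\nu_0\oplus\nu_\infty$. Lemma \ref{sections} and \textbf{(E)} give, for every $i$,
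\begin{equation}\label{fiber}
\sum_{s\in S_i}\epsilon(s)=\Phi_E(a,\alpha|_F).
\end{equation}

\subsection{Curves in the total space}

\begin{proof}[Proof of Proposition \ref{count}]
We compute the left side of \eqref{key} with the fibered structure given by $(J_B,J,H)$ and the constraints
$$\Delta,\quad V_0,\quad W\cap\pi^{-1}(Z_2),\quad\pi^{-1}(Z_3),\ \dots,\ \pi^{-1}(Z_l).$$
Let $w$ be a solution in one of the classes of the sum that satisfy \eqref{deg}. The stabilization of $\pi\circ w$ is a solution in $B$. So $\pi\circ w=u_i\circ\rho$ for a unique $i$, where $\rho$ contracts the domain onto one of its components and respects the marked points. Then $(\rho,w)$ is a section of $Q_i$ with trees attached, and the trees are constant by Lemma \ref{sections}. Each tree carries at most one marked point, since the marked points of $u_i$ are distinct. By stability there are no trees. Conversely, each $s\in S_i$, with the marked points of $u_i$, gives a solution, which is simple because $u_i$ is. The solutions $w$ therefore correspond bijectively to the pairs $(i,s)$ with $s\in S_i$.

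Since $\pi$ is holomorphic, $d\pi$ intertwines the linearized operators $D_w$ and $D_{u_i}$, and $D_w$ restricts to $D_s$ on vertical fields. Both $D_s$ and $D_{u_i}$ are onto. By the snake lemma so is $D_w$, and linearizing the constraints gives a commutative diagram with exact rows
$$\begin{CD}
0@>>>\ker D_s@>>>T_w\M_{0,l}(P)@>>>T_{u_i}\M_{0,l}(B)@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>\nu_0\oplus\nu_\infty@>>>\nu_P@>>>\nu_B@>>>0,
\end{CD}$$
where $\nu_P$ and $\nu_B$ are the normal spaces to the constraints for $P$ and $B$. The outer vertical arrows are isomorphisms by Lemmas \ref{base} and \ref{sections}. Hence the middle one is too, and $w$ is nondegenerate.

The top row respects orientations. Indeed these are defined by deforming the three operators linearly to their complex linear parts, and $d\pi$ intertwines the deformations. The bottom row respects orientations up to a sign that depends only on the degrees of the constraints. So $\epsilon(w)=\pm\epsilon(u_i)\epsilon(s)$, with the same sign for all $(i,s)$. By \textbf{(E)} and \eqref{fiber}, the left side of \eqref{key} equals
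\[
\pm\sum_{i=1}^r\epsilon(u_i)\sum_{s\in S_i}\epsilon(s)=\pm N\,\Phi_E(a,\alpha|_F).\qedhere
\]
\end{proof}

\end{document}
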